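\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb R}
\def\CF{\mathcal F}
\def\CQ{\mathcal Q}
\def\CP{\mathcal P}
\def\FU{\mathfrak U}
\def\Fq{\mathfrak q}
\def\Fm{\mathfrak m}
\def\loc{\mathrm{loc}}
\def\dist{\operatorname{dist}}

\title{A short existence proof for heteroclinic traveling waves\\ of 2D parabolic Allen--Cahn systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Oliver-Bonafoux on the system $\partial_t w-\Delta w=-\nabla V(w)$ in $[0,+\infty)\times\R^2$, where $V$ is a multi-well potential. The theorem provides a traveling wave between two 1D heteroclinics of different energies, with a uniqueness property for its speed and exponential convergence ahead of the front. We obtain the speed and the profile together by minimizing one functional over a ball of a Hilbert space, following the scheme of Lucia, Muratov and Novaga. The behavior of the profile at both ends then comes from one energy identity. The explicit upper bound on the difference of the two energies, which the original proof requires, is not used.
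\end{abstract}

\section{Introduction}

Let $V:\R^k\to[0,+\infty)$ be a multi-well potential and consider the system
\begin{equation}\label{parabolic}
\partial_t w-\Delta w=-\nabla V(w)\quad\text{in }[0,+\infty)\times\R^2 .
\end{equation}
A \emph{traveling wave} with \emph{speed} $c>0$ and \emph{profile} $U:\R^2\to\R^k$ is a solution of the form $w(t,x,y)=U(x-ct,y)$. The unknown pair $(c,U)$ has to satisfy
\begin{equation}\label{profile}
\Delta U+c\,\partial_xU=\nabla V(U)\quad\text{in }\R^2 .
\end{equation}

Since systems have no comparison principle in general, such waves are often constructed variationally, with the exponentially weighted energy of Fife and McLeod \cite{FM}. This was done on the line and in cylinders of bounded cross-section by Muratov \cite{Mu}, Lucia, Muratov and Novaga \cite{LMN}, Risler \cite{Ri}, and Alikakos and Katzourakis \cite{AK}, among others. In the plane, Alama, Bronsard and Gui \cite{ABG} and Schatzman \cite{Sc} found stationary solutions joining two 1D heteroclinics of \emph{equal} energy.

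Oliver-Bonafoux \cite{OB} treated two heteroclinics of \emph{different} energies, and showed that the one of lower energy invades the other. His proof confines the profile near the two heteroclinics for $|x|\geq T$, solves the resulting problem for every $c$ and $T$, selects the speed, and finally removes the constraints. The last step relies on delicate comparison arguments, which need an explicit upper bound on the difference of the energies.

We prove the main theorem of \cite{OB} without those constraints, those comparison arguments or that bound. There are two ingredients.
\begin{enumerate}
\item As in \cite{LMN}, we bound the weighted kinetic energy and minimize the rest of the energy. Nothing is prescribed at $x=-\infty$, and weak compactness is enough to find a minimizer. The minimum value is minus the square of the speed.
\item An energy identity, valid for all solutions of finite energy, gives the condition at $-\infty$, the decay rate at $+\infty$ and the uniqueness of the speed.
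\end{enumerate}
Section \ref{s:main} contains the statement and Section \ref{s:lit} the attribution of the ideas. The proof is in Section \ref{s:proof}. In Section \ref{s:link} we check that the assumptions of \cite{OB} imply ours. Numbered references to \cite{OB} follow its arXiv version.

\section{The main result: Statement and discussion}\label{s:main}

\subsection{Basic assumptions and definitions}

The potential satisfies the following standard conditions.
\begin{itemize}
\item[(H1)] $V\in C^2(\R^k)$, $V\geq0$, and $\Sigma:=V^{-1}(0)$ is a finite set with at least two points.
\item[(H2)] There are $\alpha_0,\beta_0,R_0>0$ such that $\langle\nabla V(u),u\rangle\geq\alpha_0|u|^2$ and $V(u)\geq\beta_0$ whenever $|u|\geq R_0$.
\item[(H3)] $D^2V$ is positive definite at each point of $\Sigma$.
\end{itemize}
Fix distinct wells $\sigma^-,\sigma^+\in\Sigma$ and put
\[
E(q):=\int_\R\Big(\frac{|q'|^2}{2}+V(q)\Big)dy,\qquad
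X:=\{q\in H^1_\loc(\R,\R^k):\ E(q)<+\infty,\ q(\pm\infty)=\sigma^\pm\}.
\]
Near $\sigma^\pm$ the potential is comparable to $|u-\sigma^\pm|^2$. Hence $X=q+H^1(\R,\R^k)$ for any $q\in X$, and $E$ is continuous on $X$ for the $H^1$ distance. We write $L^2:=L^2(\R,\R^k)$, and $\|\cdot\|$ and $\dist$ always refer to this space.

\subsection{Existence}

Given $\Fq^-,\Fq^+\in X$ and $r>0$, set
\[
\Fm^\pm:=E(\Fq^\pm),\qquad \CF^\pm:=\{\Fq^\pm(\cdot+\tau):\tau\in\R\},\qquad
\CF^\pm_r:=\{q:\dist(q,\CF^\pm)\leq r\}.
\]
The sets $\CF^\pm_r$ are closed subsets of the affine space $\CQ:=\Fq^++L^2$. An element of $\CQ$ with finite energy belongs to $X$, so we set $E=+\infty$ on $\CQ\setminus X$. Our last assumption is the following.
\begin{itemize}
\item[(H4)] There are $\Fq^\pm\in X$ with $\inf_XE=\Fm^-<\Fm^+$, and radii $\rho^\pm>0$, such that
\begin{enumerate}[(a)]
\item $\CF^-_{\rho^-/2}\cap\CF^+_{\rho^+/2}=\emptyset$;
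\item every $q\in X$ with $E(q)<\Fm^+$ lies in $\CF^-_{\rho^-/2}$;
\item every $q\in\CF^+_{\rho^+/2}$ with $E(q)\leq\Fm^+$ lies in $\CF^+$.
\end{enumerate}
\end{itemize}
Condition (c) says that $\Fq^+$ is a strict local minimizer up to translations. The hypotheses of \cite[Theorem 1]{OB} imply (H1)--(H4), with the same radii; see Section \ref{s:link}.

Define $W:=E-\Fm^+$ and $\delta:=\Fm^+-\Fm^->0$. By (H4),
\begin{equation}\label{signs}
W\geq-\delta\ \text{ on }\CQ,\qquad W\geq0\ \text{ on }\CF^+_{\rho^+/2}.
\end{equation}
We regard a map $U$ on $\R^2$ as a curve $x\mapsto U(x):=U(x,\cdot)$ and write $U'=\partial_xU$. We work with the curves in $\CP:=\Fq^++H^1_\loc(\R,L^2)$, which are continuous with values in $\CQ$. For $c>0$ let
\[
K_c(U):=\frac12\int_\R\|U'(x)\|^2e^{cx}dx,\qquad
P_c(U):=\int_\R W(U(x))e^{cx}dx,\qquad E_{2,c}:=K_c+P_c .
\]
If $U(x)\in\CF^+_{\rho^+/2}$ for all large $x$, then \eqref{signs} shows that $P_c(U)$ is well defined in $(-\infty,+\infty]$. This applies to the class
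\[
S:=\big\{U\in\CP:\ \exists L\geq1,\ \ U(x)\in\CF^+_{\rho^+/2}\text{ for }x\geq L,\ \ U(x)\in\CF^-_{\rho^-/2}\text{ for }x\leq-L\big\},
\]
whose definition encodes the conditions at infinity.

\begin{theorem}[Main Theorem]\label{main}
Assume that (H1)--(H4) hold.
\begin{enumerate}
\item \textbf{Existence.} There are $c^\star>0$ and $\FU\in S$ such that $(c^\star,\FU)$ solves \eqref{profile}, $\FU\in C^{2,\alpha}(\R^2,\R^k)$ for every $\alpha\in(0,1)$, and
\[
E_{2,c^\star}(\FU)=0=\inf_{S}E_{2,c^\star}.
\]
\item \textbf{Uniqueness of the speed.} Let $\bar c>0$ satisfy $\inf_SE_{2,\bar c}=0$. If $(\bar c,\bar U)$ solves \eqref{profile} for some $\bar U\in S$ with $E_{2,\bar c}(\bar U)<+\infty$, then $\bar c=c^\star$.
\item \textbf{Exponential convergence.} There are $M>0$ and $\tau^+\in\R$ such that
\[
\|\FU(x,\cdot)-\Fq^+(\cdot+\tau^+)\|\leq Me^{-c^\star x}\quad\text{for all }x\in\R .
\]
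\end{enumerate}
\end{theorem}

Solutions are meant in the classical sense. Remark \ref{weak} shows that allowing distributional solutions in item 2 changes nothing.

\begin{remark}
Item 3 has the exponent $c^\star$ stated in \cite[Theorem 1]{OB}. A finite value of $K_{c^\star}$ by itself gives only the exponent $c^\star/2$, as in \eqref{tail} below or \cite[Lemma 5.3]{OB}. The full exponent will come from the equation.
\end{remark}

\subsection{Methods and ideas of the proof}

A translation in $x$ multiplies $K_c$ and $P_c$ by the same factor, while a dilation in $x$ changes $c$. The speed is therefore the best constant in a single inequality:
\[
(c^\star)^2=\sup\frac{-P_1(U)}{K_1(U)},
\]
where the supremum runs over the curves with $0<K_1(U)<+\infty$ and $U(+\infty)=\Fq^+$. Prescribing this limit removes the translations in $y$, and requiring $K_1\leq1$ controls those in $x$. All competitors are then close to $\Fq^+$ on one fixed half-line $x\geq x_0$, where $W\geq0$. On the other half-line the weight is integrable and $W$ is bounded below. Fatou's lemma thus yields an optimizer, although the cross-section is unbounded.

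It remains to see that the optimizer lies in $S$. By the energy identity, $W(\FU(x))$ has a negative limit as $x\to-\infty$, and (H4)(b) concludes. Oscillations between the two heteroclinics never have to be estimated.

\section{Discussion on the previous literature}\label{s:lit}

Theorem \ref{main}, under stronger hypotheses, is due to Oliver-Bonafoux \cite{OB}, who adapts the method of \cite{AK} to Hilbert spaces. Treating a planar solution as a curve in $L^2$ is the point of view of Monteil and Santambrogio \cite{MS} and Smyrnelis \cite{Sm}.

The closest work in method is that of Lucia, Muratov and Novaga \cite{LMN}, on systems in cylinders of bounded cross-section. The normalization of the weighted kinetic energy, the recovery of the speed by a dilation and the estimate \eqref{tail} are taken from there; see also \cite{Mu} and Heinze \cite{He}. Chen, Chien and Huang \cite{CCH} used a related scheme in a strip. For scalar equations, variational formulas for the speed were found by Benguria and Depassier \cite{BD}. Recently, Chen and Liang \cite{CL} gave an elementary construction on the line. They pin the profile to the boundary of the region where the potential is negative, and show that the minimal energy is continuous and increasing in $c$. No study of the dependence on $c$ is needed here.

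The energy identity is classical. It appears in \cite{AK,OB}, and for $c=0$ it is a Hamiltonian identity in the sense of Gui \cite{Gu}. Chen and Coti Zelati \cite{CZ} use it to describe the state behind a front in a cylinder, and \cite{CL} derives weighted bounds on $U'$ from it. Our Steps 2 and 4 in subsection \ref{ss:end} are in the same spirit. Lemma \ref{isolated} is a version of Schatzman's coercivity estimate \cite{Sc}.

What we add is the observation that these tools work directly in the plane, for an invaded state that is isolated only up to translations, and that they give all of Theorem \ref{main}. We do not address the further results of \cite{OB} on convergence to a translate of $\Fq^-$ as $x\to-\infty$.

\section{Proof of the main result}\label{s:proof}

Throughout this section (H1)--(H4) are assumed.

\subsection{Preliminaries}

We use two elementary facts. First, \emph{$W$ is sequentially weakly lower semicontinuous on $\CQ$}. Indeed, suppose that $q_n-q\rightharpoonup0$ in $L^2$ and that $E(q_n)$ is bounded. Then $q_n-\Fq^+$ is bounded in $H^1$, so it converges to $q-\Fq^+$ weakly in $H^1$ and pointwise. Weak lower semicontinuity of the norm and Fatou's lemma give $E(q)\leq\liminf E(q_n)$.

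Second, let $U\in\CP$ and $K_c(U)<+\infty$. By the Cauchy--Schwarz inequality, $U(+\infty)$ exists in $\CQ$ and
\begin{equation}\label{tail}
\|U(x)-U(+\infty)\|^2\leq\Big(\int_x^{+\infty}\|U'\|\Big)^2\leq\frac2cK_c(U)e^{-cx}\quad\text{for all }x\in\R .
\end{equation}
We can therefore define
\[
Y_c:=\{U\in\CP:\ K_c(U)<+\infty,\ U(+\infty)=\Fq^+\}.
\]

\subsection{Existence of a minimizer}

\begin{proposition}\label{sharp}
There are $c^\star>0$ and a curve $U_0\in Y_1$, non-constant in $x$ and bounded as a map on $\R^2$, such that for every $c>0$
\begin{equation}\label{key}
E_{2,c}(U)\geq\Big(1-\frac{(c^\star)^2}{c^2}\Big)K_c(U)\quad\text{for all }U\in Y_c,
\end{equation}
with equality for the curve $x\mapsto U_0(cx)$.
\end{proposition}

\begin{proof}
Let $B:=\{U\in Y_1:K_1(U)\leq1\}$ and $\gamma:=-\inf_BP_1$.

\emph{The infimum is attained.} Set $x_0:=\log(8/(\rho^+)^2)$. By \eqref{tail}, every $U\in B$ satisfies $\|U(x)-\Fq^+\|\leq\rho^+/2$ for $x\geq x_0$. Hence \eqref{signs} gives
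\begin{equation}\label{minorant}
W(U(x))e^x\geq-\delta e^x\mathbf 1_{\{x<x_0\}}\quad\text{for all }U\in B,\ x\in\R .
\end{equation}
The right-hand side is integrable, so $\gamma<+\infty$. Take a minimizing sequence $(U_n)$. Along a subsequence, $U_n'$ converges weakly to some $g$ in the Hilbert space $L^2(\R,e^xdx;L^2)$. Put
\[
U_0(x):=\Fq^+-\int_x^{+\infty}g .
\]
Then $U_0\in B$. For each $x$, the linear map $g\mapsto\int_x^{+\infty}g$ is bounded, so $U_n(x)-U_0(x)\rightharpoonup0$ in $L^2$. The lower semicontinuity of $W$ and Fatou's lemma, which applies by \eqref{minorant}, give $P_1(U_0)=-\gamma$.

\emph{The minimizer can be taken bounded.} Let $\Pi$ be the nearest-point projection of $\R^k$ onto the closed ball of center $0$ and radius $\max\{R_0,\|\Fq^+\|_{L^\infty}\}$. It is $1$-Lipschitz, $\Pi\circ\Fq^+=\Fq^+$, and $V\circ\Pi\leq V$ by (H2). So $\Pi\circ U_0\in B$ and $P_1(\Pi\circ U_0)\leq P_1(U_0)$. We replace $U_0$ by $\Pi\circ U_0$.

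\emph{Translations.} Replacing $U$ by $U(\cdot+t)$ multiplies both $K_1(U)$ and $P_1(U)$ by $e^{-t}$. Consider the curve equal to $\Fq^-$ for $x\leq0$, equal to $\Fq^+$ for $x\geq\varepsilon$, and affine in between. As $W$ is bounded on the segment from $\Fq^-$ to $\Fq^+$, this curve has $P_1=-\delta+O(\varepsilon)$, which is negative for small $\varepsilon$. It has a translate in $B$, so $\gamma>0$. In particular, $U_0$ is not the constant curve $\Fq^+$.

Every non-constant $U\in Y_1$ has a translate with $K_1=1$, and the constant curve has $K_1=P_1=0$. Therefore
\begin{equation}\label{homog}
P_1(U)\geq-\gamma K_1(U)\quad\text{for all }U\in Y_1 .
\end{equation}
Equality holds for $U_0$, because $P_1(U_0)=-\gamma\leq-\gamma K_1(U_0)$.

\emph{Dilations.} The map $U\mapsto U(c\,\cdot)$ is a bijection from $Y_1$ onto $Y_c$. It satisfies $K_c(U(c\,\cdot))=cK_1(U)$ and $P_c(U(c\,\cdot))=P_1(U)/c$. Thus \eqref{homog} is equivalent to \eqref{key} with $c^\star:=\sqrt\gamma$.
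\end{proof}

\begin{lemma}\label{onS}
Let $c>0$ and $U\in S$ with $E_{2,c}(U)<+\infty$. Then $\|U'\|^2e^{cx}$ and $W(U)e^{cx}$ are integrable, $K_c(U)>0$, and the inequality \eqref{key} holds for $U$.
\end{lemma}

\begin{proof}
By \eqref{signs}, the negative part of $W(U)e^{cx}$ is integrable, and the first claim follows. By (H4)(a), $U$ is non-constant, so $K_c(U)>0$. The limit $U(+\infty)$ exists and lies in the closed set $\CF^+_{\rho^+/2}$. Integrability and lower semicontinuity give
\[
W(U(+\infty))\leq\liminf_{x\to+\infty}W(U(x))\leq0,
\]
so $U(+\infty)\in\CF^+$ by (H4)(c). A translation in $y$ therefore moves $U$ into $Y_c$, and it changes neither $K_c$ nor $P_c$.
\end{proof}

\subsection{The energy identity}

\begin{lemma}\label{identity}
Let $c>0$ and let $U\in\CP$ be a $C^2$ solution of \eqref{profile} such that $\|U'\|^2e^{cx}$ and $W(U)e^{cx}$ are integrable. Put $G(x):=\int_x^{+\infty}\|U'\|^2$. Then $E_{2,c}(U)=0$, $G\leq\delta/c$ on $\R$, and
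\begin{equation}\label{ham}
W(U(x))=\tfrac12\|U'(x)\|^2-c\,G(x)\quad\text{for a.e. }x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Taking the scalar product of \eqref{profile} with $\partial_xU$ gives
\[
\partial_x\Big(\tfrac12|\partial_yU|^2+V(U)-\tfrac12|\partial_xU|^2\Big)=c\,|\partial_xU|^2+\partial_y\langle\partial_xU,\partial_yU\rangle .
\]
By hypothesis, $|\nabla U|^2$ and $V(U)$ are integrable on $I\times\R$ for every bounded interval $I$. Test the identity against $\varphi(x)\chi(y/n)$, where $\varphi,\chi\in C_c^\infty(\R)$ and $\chi(0)=1$, and let $n\to\infty$. The last term contributes $O(1/n)$. We find that $H:=W(U)-\frac12\|U'\|^2$ satisfies $H'=c\|U'\|^2$ in the sense of distributions. We identify $H$ with its continuous representative. Then
\begin{equation}\label{weighted}
(e^{cx}H)'=c\,\big(\tfrac12\|U'\|^2+W(U)\big)e^{cx}.
\end{equation}
Both $e^{cx}H$ and its derivative are integrable, so $e^{cx}H\to0$ as $x\to\pm\infty$.

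Integrating \eqref{weighted} over $\R$ now gives $E_{2,c}(U)=0$. Since $H(+\infty)=0$, we have $H=-cG$, which is \eqref{ham}. Finally, integrating \eqref{weighted} over $(-\infty,x)$ and using $W\geq-\delta$ gives $H(x)\geq-\delta$, that is, $G(x)\leq\delta/c$.
\end{proof}

\subsection{Proof of Theorem \ref{main} completed}\label{ss:end}

Let $c^\star$ and $U_0$ be given by Proposition \ref{sharp}, and set $\FU(x):=U_0(c^\star x)$.

\medskip\noindent\textbf{Step 1. The equation.}
By Proposition \ref{sharp}, $E_{2,c^\star}\geq0$ on $Y_{c^\star}$ and $E_{2,c^\star}(\FU)=0$. The class $Y_{c^\star}$ is stable under adding $\phi\in C_c^\infty(\R^2,\R^k)$. Since $\FU$ is bounded and lies in $H^1_\loc(\R^2,\R^k)$, we may differentiate $E_{2,c^\star}(\FU+t\phi)$ at $t=0$. This gives
\[
\int_{\R^2}\big(\langle\nabla\FU,\nabla\phi\rangle+\langle\nabla V(\FU),\phi\rangle\big)e^{c^\star x}\,dx\,dy=0,
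\]
the weak form of \eqref{profile}.

We apply the interior $W^{2,p}$ and Schauder estimates \cite[Chapters 6 and 9]{GT} to each component, on all discs of radius one. As $\FU$ and $\nabla V(\FU)$ are bounded, $\nabla\FU$ is bounded. Then $\nabla V(\FU)$ is Lipschitz, so $\FU\in C^{2,\alpha}(\R^2,\R^k)$ for every $\alpha\in(0,1)$. In particular, Lemma \ref{identity} applies to $(c^\star,\FU)$. Below, $G$ denotes the corresponding function.

\medskip\noindent\textbf{Step 2. Conditions at infinity.}
Since $\FU(+\infty)=\Fq^+$, there is $L^+$ such that $\FU(x)\in\CF^+_{\rho^+/2}$ for $x\geq L^+$.

The bound $G\leq\delta/c^\star$ shows that $v:=\partial_x\FU$ lies in $L^2(\R^2,\R^k)$. Differentiating \eqref{profile} in the sense of distributions, we get
\[
(1-\Delta-c^\star\partial_x)v=v-D^2V(\FU)v\in L^2(\R^2,\R^k).
\]
The symbol of the operator on the left has modulus at least $1+|\xi|^2$, so $v\in H^2(\R^2,\R^k)$. Hence $x\mapsto\|v(x)\|^2$ belongs to $W^{1,1}(\R)$ and tends to $0$ as $x\to-\infty$. On the other hand, $G(-\infty)>0$ because $\FU$ is non-constant.

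By \eqref{ham}, there is thus $L^-$ such that $W(\FU(x))<0$ for a.e. $x\leq L^-$. By (H4)(b), $\FU(x)\in\CF^-_{\rho^-/2}$ for these $x$. The same holds for all $x\leq L^-$, since this set is closed and the curve is continuous. Therefore $\FU\in S$. Lemma \ref{onS} gives $E_{2,c^\star}\geq0$ on $S$, and item 1 is proved.

\medskip\noindent\textbf{Step 3. Uniqueness of the speed.}
Let $(\bar c,\bar U)$ be as in item 2. The curve $x\mapsto U_0(\bar cx)=\FU(\bar cx/c^\star)$ belongs to $S$ and gives equality in \eqref{key} for $c=\bar c$. Its energy would be negative if $\bar c<c^\star$, so $\bar c\geq c^\star$. Conversely, Lemmas \ref{onS} and \ref{identity} give
\[
0=E_{2,\bar c}(\bar U)\geq\Big(1-\frac{(c^\star)^2}{\bar c^{\,2}}\Big)K_{\bar c}(\bar U),\qquad K_{\bar c}(\bar U)>0,
\]
so $\bar c\leq c^\star$.

\medskip\noindent\textbf{Step 4. Exponential convergence.}
For $x\geq L^+$ we have $W(\FU(x))\geq0$, so \eqref{ham} yields $-G'=\|\FU'\|^2\geq2c^\star G$ a.e. Together with $G\leq\delta/c^\star$, this gives
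\[
G(x)\leq\frac{\delta}{c^\star}\,e^{-2c^\star(x-L^+)},
\]
first for $x\geq L^+$ and then trivially for $x<L^+$. By the Cauchy--Schwarz inequality on unit intervals,
\[
\|\FU(x)-\Fq^+\|\leq\sum_{j=0}^\infty\int_{x+j}^{x+j+1}\|\FU'\|\leq\sum_{j=0}^\infty G(x+j)^{1/2}
\leq\sqrt{\frac{\delta}{c^\star}}\;\frac{e^{c^\star L^+}}{1-e^{-c^\star}}\;e^{-c^\star x}
\]
for all $x\in\R$. This is item 3, with $\tau^+=0$. \qed

\begin{remark}\label{weak}
Suppose that $U\in S$ has finite energy and solves \eqref{profile} only in the sense of distributions, with $\nabla V(U)\in L^1_\loc$. Then $f:=(1+|U|^2)^{1/2}$ lies in $H^1_\loc(\R^2)$. Mollifying $U$ and using the convexity of $u\mapsto(1+|u|^2)^{1/2}$, we obtain
\[
\Delta f+c\,\partial_xf\geq\langle U,\nabla V(U)\rangle/f\geq-C,
\]
where the last bound comes from (H2). Such a subsolution is locally bounded \cite[Theorem 8.17]{GT}. The interior estimates of Step 1 then show that $U$ is $C^2$.
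\end{remark}

\section{The link with the original assumptions}\label{s:link}

In \cite[Theorem 1]{OB}, the potential satisfies (H1)--(H3) and a strict triangle inequality between the wells. The curve $\Fq^-$ is the unique minimizer of $E$ in $X$ up to translations, and $\Fq^+$ is a local minimizer for the $H^1$ distance with $\Fm^+>\Fm^-$. Both are non-degenerate, in the sense that the kernel of
\[
A^\pm:=-\frac{d^2}{dy^2}+D^2V(\Fq^\pm)
\]
in $H^2(\R,\R^k)$ is spanned by $(\Fq^\pm)'$. Small radii $\rho_0^\pm$ are then fixed, with $\CF^-_{\rho_0^-}\cap\CF^+_{\rho_0^+}=\emptyset$. Finally, it is assumed that $\{E<\Fm^+\}\subset\CF^-_{\rho_0^-/2}$ and that $\Fm^+-\Fm^-$ is less than an explicit constant $E_{\max}$.

Take $\rho^\pm:=\rho_0^\pm$. Conditions (H4)(a) and (H4)(b) are in this list. Condition (H4)(c) is one of the local properties that come with the choice of $\rho_0^+$. Indeed, in \cite[subsection 2.5]{OB} this radius is such that, for each small $r>0$ and some $\nu^+(r)>0$, every $q\in\CF^+_{\rho_0^+/2}$ with $E(q)\leq\Fm^++\nu^+(r)$ is within $H^1$ distance $r$ of $\CF^+$. Letting $r\to0$ gives (H4)(c), as $\CF^+$ is closed.

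So that nothing depends on \cite{OB}, we prove that (H4)(c) does hold for all small $\rho^+$. Decreasing $\rho^+$ preserves (H4)(a) and (H4)(b).

\begin{lemma}\label{isolated}
Assume (H1)--(H3). Let $\Fq^+\in X$ be a local minimizer of $E$ for the $H^1$ distance, and suppose that $\ker A^+$ is spanned by $(\Fq^+)'$. Then, for all small $r>0$, every $q\in\CF^+_r$ with $E(q)\leq\Fm^+$ lies in $\CF^+$.
\end{lemma}

\begin{proof}
Local minimality gives $A^+\geq0$. By (H3), $D^2V(\Fq^+)$ differs from a positive definite step function by a bounded function that vanishes at infinity. This perturbation is relatively compact, so by Weyl's theorem $0$ is not in the essential spectrum of $A^+$. Hence there is $\lambda>0$ such that
\[
Q(v):=\int_\R\big(|v'|^2+\langle D^2V(\Fq^+)v,v\rangle\big)\geq\lambda\|v\|^2
\]
for all $v\in H^1(\R,\R^k)$ orthogonal to $(\Fq^+)'$ in $L^2$.

Let $q\in\CF^+_r$ with $E(q)\leq\Fm^+$. The function $\tau\mapsto\|q-\Fq^+(\cdot+\tau)\|^2$ is $C^1$, and it tends to $+\infty$ as $|\tau|\to\infty$ because $\sigma^-\neq\sigma^+$. After translating $q$, we may assume that its minimum is at $\tau=0$. Then $v:=q-\Fq^+$ is orthogonal to $(\Fq^+)'$ and $\|v\|\leq r$. Moreover $\|v'\|\leq2\sqrt{2\Fm^+}$, so
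\[
\|v\|_{L^\infty}^2\leq2\|v\|\,\|v'\|\leq4r\sqrt{2\Fm^+}.
\]
Since $\Fq^+$ is a critical point of $E$ and $D^2V$ is uniformly continuous on bounded sets, Taylor's formula gives
\[
0\geq E(q)-\Fm^+\geq\tfrac12Q(v)-\omega(r)\|v\|^2\geq\big(\tfrac\lambda2-\omega(r)\big)\|v\|^2,
\]
where $\omega(r)$ is independent of $q$ and tends to $0$ with $r$. For small $r$ this forces $v=0$.
\end{proof}

Theorem \ref{main} therefore contains \cite[Theorem 1]{OB}. We have not used the bound $\Fm^+-\Fm^-<E_{\max}$, nor the uniqueness or the non-degeneracy of $\Fq^-$.

\begin{thebibliography}{99}

\bibitem{ABG} S. Alama, L. Bronsard and C. Gui, \emph{Stationary layered solutions in $\R^2$ for an Allen--Cahn system with multiple well potential}, Calc. Var. Partial Differential Equations 5 (1997), 359--390.

\bibitem{AK} N. D. Alikakos and N. I. Katzourakis, \emph{Heteroclinic travelling waves of gradient diffusion systems}, Trans. Amer. Math. Soc. 363 (2011), 1365--1397.

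\bibitem{BD} R. D. Benguria and M. C. Depassier, \emph{Speed of fronts of the reaction-diffusion equation}, Phys. Rev. Lett. 77 (1996), 1171--1173.

\bibitem{CCH} C.-C. Chen, H.-Y. Chien and C.-C. Huang, \emph{A variational approach to three-phase traveling waves for a gradient system}, Discrete Contin. Dyn. Syst. 41 (2021).

\bibitem{CZ} C.-N. Chen and V. Coti Zelati, \emph{Traveling wave solutions to the Allen--Cahn equation}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 39 (2022), 905--926.

\bibitem{CL} X. Chen and Z. Liang, \emph{Existence of traveling waves for vector valued gradient flows}, arXiv:2506.06647 (2025).

\bibitem{FM} P. C. Fife and J. B. McLeod, \emph{The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Ration. Mech. Anal. 65 (1977), 335--361.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

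\bibitem{Gu} C. Gui, \emph{Hamiltonian identities for elliptic partial differential equations}, J. Funct. Anal. 254 (2008), 904--933.

\bibitem{He} S. Heinze, \emph{A variational approach to travelling waves}, preprint, Max Planck Institute for Mathematics in the Sciences, Leipzig, 2001.

\bibitem{LMN} M. Lucia, C. B. Muratov and M. Novaga, \emph{Existence of traveling waves of invasion for Ginzburg--Landau-type problems in infinite cylinders}, Arch. Ration. Mech. Anal. 188 (2008), 475--508.

\bibitem{MS} A. Monteil and F. Santambrogio, \emph{Metric methods for heteroclinic connections in infinite-dimensional spaces}, Indiana Univ. Math. J. 69 (2020); arXiv:1709.02117.

\bibitem{Mu} C. B. Muratov, \emph{A global variational structure and propagation of disturbances in reaction-diffusion systems of gradient type}, Discrete Contin. Dyn. Syst. Ser. B 4 (2004), 867--892.

\bibitem{OB} R. Oliver-Bonafoux, \emph{Heteroclinic traveling waves of two-dimensional parabolic Allen--Cahn systems}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 42 (2025), 209--280; arXiv:2106.09441.

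\bibitem{Ri} E. Risler, \emph{Global convergence toward traveling fronts in nonlinear parabolic systems with a gradient structure}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 25 (2008), 381--424.

\bibitem{Sc} M. Schatzman, \emph{Asymmetric heteroclinic double layers}, ESAIM Control Optim. Calc. Var. 8 (2002), 965--1005.

\bibitem{Sm} P. Smyrnelis, \emph{Connecting orbits in Hilbert spaces and applications to P.D.E.}, Commun. Pure Appl. Anal. 19 (2020), 2797--2818.

\end{thebibliography}

\end{document}
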